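# A SHORT PROOF OF THE BOUNDARY-CROSSING THEOREM FOR A HEAVY-TAILED RANDOM WALK ON A RANDOM TIME INTERVAL

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorem of Foss, Palmowski and Zachary [*Ann. Appl. Probab.* **15** (2005) 1936–1957] on the crossing of a high nonlinear boundary by a heavy-tailed random walk, with full uniformity in the stopping time and the boundary. The upper bound comes from one pathwise inequality, used twice. No earlier result on heavy tails is needed.

*Key words and phrases.* Random walk, boundary crossing, stopping time, strong subexponential distribution, excursion.

## 1. Introduction and main result

A heavy-tailed random walk typically crosses a distant boundary by making one large jump. Foss, Palmowski and Zachary [8] showed that this picture is accurate uniformly in the boundary and in the random time for which the walk is observed. Our purpose is to derive their theorem directly from the definitions.

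Let $\{\xi_n\}_{n\ge1}$ be independent random variables with common distribution function $F$ and mean zero, and write $\bar F=1-F$. The distribution $F$ is *long-tailed*, written $F\in\mathcal L$, if $\bar F$ is everywhere positive and

$$\bar F(x+h)\sim\bar F(x)\qquad\text{as }x\to\infty,\text{ for every fixed }h.\tag{1}$$

Such a distribution lies in Klüppelberg's class $\mathcal S^*$ [10] if

$$\int_0^x\bar F(z)\bar F(x-z)\,dz\sim2\bar F(x)\int_0^\infty\bar F(z)\,dz\qquad\text{as }x\to\infty.\tag{2}$$

As in [8], a *stopping time* means any random variable $\sigma\in\mathbb Z_+\cup\{\infty\}$ for which each event $\{\sigma\le n\}$ is independent of $(\xi_{n+1},\xi_{n+2},\ldots)$. We denote the class of these by $\mathcal T$. For $c>0$, the class $\mathcal G_c$ consists of the nonnegative functions $g$ on $\mathbb Z_+$ with $g(1)\ge c$ and $g(n+1)\ge g(n)+c$ for $n\ge1$. Put $S_0=0$, $S_n=\xi_1+\cdots+\xi_n$, and

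$$M_\sigma^g=\sup_{0\le n\le\sigma}(S_n-g(n)),\qquad H_\sigma^g(x)=\sum_{n\ge1}\mathbf P(\sigma\ge n)\bar F(x+g(n)).$$

The following is the main result, Theorem 2, of [8].

**THEOREM 1.** *Let $c>0$.*

(i) *If $F\in\mathcal L$, then, uniformly in $\sigma\in\mathcal T$ and $g\in\mathcal G_c$,*

$$\mathbf P(M_\sigma^g>x)\ge(1+o(1))H_\sigma^g(x)\qquad\text{as }x\to\infty.\tag{3}$$

(ii) *If also $F\in\mathcal S^*$, then, with the same uniformity,*

$$\mathbf P(M_\sigma^g>x)=(1+o(1))H_\sigma^g(x)\qquad\text{as }x\to\infty.\tag{4}$$

We now compare our argument with earlier ones. The proof in [8] starts from Asmussen's theorem [1], which is the case where $g(n)=cn$ and $\sigma$ ends the first excursion of $\{S_n-cn\}$ above zero. It establishes a uniform theorem for bounded stopping times, extends this to times with a suitable integrable majorant, and then applies the extension to the walk restarted at successive ladder epochs.

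Asmussen's theorem needs a proof of its own. Those of Foss and Zachary [9] and Denisov [3] rest on the local limit theorem [2] for the overall maximum. That of Denisov and Wachtel [5] constructs a submartingale and a supermartingale from the integrated tail of $F$. More recently, Foss, Korshunov and Palmowski [6] gave a different proof of the uniform result, valid also for compound renewal processes, but for linear boundaries only. They also observed that the reduction to $\sigma\ge1$ in Lemma 1 of [8] requires a further argument, and indicated one.

Here all stopping times and boundaries are treated at once. We show that a crossing by time $\sigma$ forces either a large jump by time $\sigma$, or an exceptional excursion which *begins* by time $\sigma$ (Lemma 2). Applied to a single excursion, this inequality bounds the tail of the excursion height in terms of itself, from which it follows that exceptional excursions are negligible (Lemma 3). Applied to general $\sigma$ and $g$, it gives the sharp upper bound. We need no preliminary theorem for bounded or integrable times, no renewal theorem, no martingale and no bound on convolution powers. We do not even use the subexponentiality of $F$.

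Several ingredients come from earlier work.

- Tilting the walk by a small slope is as in [12] and [8], and Lemma 1 is a discrete variant of Lemma 2 of [8].
- The lower bound is a shortened form of the cycle argument given for linear boundaries in [6].
- Classifying a first passage by the preceding position, and summing the exceptional cases over cycles, appear in [9], which builds on [1].
- A further rise after first passage is discarded as in [5], and a local bound is inserted into (2) as, for example, in [4].
- The running supremum of a ratio of tails is familiar from the proof of Kesten's bound (see [7]).
- The time $\sigma$ is handled as in the Kolmogorov–Prokhorov proof [11] of Wald's identity.

What appears to be new is Lemma 2, together with its use both to estimate a single excursion and to pass to arbitrary $\sigma$ and $g$.

Section 2 contains the proof and Section 3 some comments. Two textbook facts about walks with negative drift are proved in the Appendix.

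## 2. Proofs

Fix $c>0$ and an integer $k\ge1$, and set $a=c/(2k+1)$. At the end we let $k\to\infty$. Given $\sigma\in\mathcal T$ and $g\in\mathcal G_c$, write

$$w_n=\mathbf P(\sigma\ge n),\qquad H=H_\sigma^g,\qquad H_\pm(x)=\sum_{n\ge1}w_n\bar F(x+g(n)\pm an).$$

Then $H_+\le H\le H_-$, and these sums are finite because $a<c$ and $F$ has a finite mean. Applying (1) term by term gives, for fixed $h$,

$$H(x+h)=(1+o(1))H(x)\qquad\text{as }x\to\infty,\text{ uniformly in }\sigma\text{ and }g.\tag{5}$$

The only property of $\sigma$ that we use is its definition:

$$\mathbf P(\{\sigma\ge m\}\cap E)=w_m\mathbf P(E)\qquad\text{if }E\text{ is determined by }\xi_m,\xi_{m+1},\ldots.\tag{6}$$

We work with the two random walks

$$X_n=S_n-an,\qquad Y_n=-S_n-an,$$

each of drift $-a$. If $Z$ is either of them, then $\sup_nZ_n<\infty$ a.s., and (see the Appendix)

$$\sum_{n\ge1}\mathbf P(Z_1>0,\ldots,Z_n>0)<\infty,\qquad\sum_{n\ge0}\mathbf P(|Z_n|\le1)<\infty.\tag{7}$$

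For fixed $m\ge1$, the walk $Z^{(m)}_j=Z_{m-1+j}-Z_{m-1}$, $j\ge0$, is a copy of $Z$ determined by $\xi_m,\xi_{m+1},\ldots$. Whenever $Z_n>0$, there is some $m\in\{1,\ldots,n\}$ such that

$$Z^{(m)}_j>0\quad\text{for }1\le j\le n-m+1,\qquad Z^{(m)}_{n-m+1}\ge Z_n.\tag{8}$$

Indeed, take $m-1$ to be the last time before $n$ at which $Z$ is nonpositive.

We first show that the tilt costs little.

**LEMMA 1.** *For all $x$, we have $H_-(x)\le(1+1/k)H_+(x-c)$.*

PROOF. The terms $u_n=w_n\bar F(x+g(n)-an)$ of $H_-(x)$ are nonincreasing. Deleting every $(k+1)$st term therefore leaves at least the fraction $k/(k+1)$ of the sum. The $n$th surviving term is $u_{n+j}$, where $j=\lfloor(n-1)/k\rfloor$. Since $c-a=2ak$ and $kj\ge n-k$,

$$g(n+j)-a(n+j)\ge g(n)-an+2akj\ge g(n)+an-c.$$

Hence $u_{n+j}\le w_n\bar F(x-c+g(n)+an)$, and it remains to sum over $n$. □

PROOF OF THEOREM 1(i). For $x,A>0$, put $b_n=x+A+g(n)+an$. The events

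$$J_n=\{\xi_n>b_n,\ \xi_j\le b_j\text{ for all }j>n\}$$

are disjoint, and $\mathbf P(J_n)\ge(1-r(x))\bar F(b_n)$, where $r(x)=\sum_{j\ge1}\bar F(x+cj)\to0$ as $x\to\infty$. On $J_n\cap\{Y_{n-1}\le A\}$ we have $S_n-g(n)>x$. Thus, by (6),

$$\begin{aligned}\mathbf P(M_\sigma^g>x)&\ge\sum_{n\ge1}\mathbf P(\sigma\ge n,\ J_n,\ Y_{n-1}\le A)\\&\ge(1-r(x))H_+(x+A)-\sum_{n\ge2}\mathbf P(\sigma\ge n,\ Y_{n-1}>A,\ \xi_n>b_n).\end{aligned}\tag{9}$$

Let $q_l=\mathbf P(Y_1>0,\ldots,Y_l>0,\ Y_l>A)$ and $q(A)=\sum_{l\ge1}q_l$. By (7) and dominated convergence, $q(A)\to0$ as $A\to\infty$.

In the last sum of (9), apply (8) to $Y_{n-1}$, sum over the possible values of $m$, and enlarge $\{\sigma\ge n\}$ to $\{\sigma\ge m\}$. By (6), and since $b_n\ge b_m$, that sum is at most

$$\sum_{m\ge1}\sum_{n>m}w_m\,q_{n-m}\bar F(b_n)\le q(A)\sum_{m\ge1}w_m\bar F(b_m)=q(A)H_+(x+A).$$

Choose $A$ with $q(A)<1/k$. As soon as $r(x)+q(A)\le1/k$, the bound (9) and Lemma 1 give

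$$\mathbf P(M_\sigma^g>x)\ge\frac{k-1}{k}H_+(x+A)\ge\frac{k-1}{k+1}H(x+A+c).$$

Neither $A$ nor the threshold for $x$ depends on $\sigma$ or $g$. Since $k$ is arbitrary, (3) follows from (5). □

For the upper bound we consider the first excursion of $X$. For $x\ge0$, define

$$\tau=\min\{n\ge1:X_n\le0\},\qquad T_x=\inf\{n\ge1:X_n>x\},\qquad p(x)=\mathbf P(T_x<\tau).$$

By (7), $\mathbf E\tau<\infty$. Given $A\ge1$, we call the path of $X$ *exceptional at level $x$* if $T=T_x<\tau$ and at least one of the following holds:

(a) $X_{T+j}-X_T>A$ for some $j\ge1$;

(b) $X_{T-1}>A$ and $X_T>x+A$.

Let $d_A(x)$ be the probability of this event. It involves neither $\sigma$ nor $g$.

**LEMMA 2.** *For any $\sigma\in\mathcal T$, any $A\ge1$ and any sequence $0\le b_1\le b_2\le\cdots$,*

$$\mathbf P(X_n>b_n+2A\text{ for some }1\le n\le\sigma)\le\sum_{m\ge1}\mathbf P(\sigma\ge m)\bigl(\bar F(b_m)+d_A(b_m)\bigr).\tag{10}$$

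PROOF. Suppose that $X_n>b_n+2A$ for some $1\le n\le\sigma$. Take $m\le n$ as in (8), write $X'=X^{(m)}$, and let $T$ be the first time at which $X'$ exceeds $b_m$. By (8), $T\le n-m+1$, and $X'$ is positive at times $1,\ldots,T$.

Suppose that $X'$ is not exceptional at level $b_m$. Since (a) fails,

$$X'_T\ge X'_{n-m+1}-A>b_n+A\ge b_m+A.$$

Since (b) also fails, $X'_{T-1}\le A$. The index $i=m-1+T\le n$ therefore satisfies

$$\xi_i\ge X'_T-X'_{T-1}>b_n\ge b_i.$$

Thus either $\xi_i>b_i$ for some $i\le\sigma$, or $X^{(m)}$ is exceptional at level $b_m$ for some $m\le\sigma$. The union bound and (6) give (10). □

**LEMMA 3.** *If $F\in\mathcal S^*$, then*

$$\lim_{A\to\infty}\limsup_{x\to\infty}\frac{d_A(x)}{\bar F(x)}=0.$$

PROOF. The function $R(x)=\sup_{0\le z\le x}p(z)/\bar F(z)$ is finite and nondecreasing. We bound $d_A$ in terms of $R$, and then use Lemma 2 to show that $R$ is bounded.

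Let $\mu(\cdot)=\sum_{n\ge0}\mathbf P(\tau>n,\ X_n\in\cdot)$, and let $C=\sum_{n\ge0}\mathbf P(|X_n|\le1)$, which is finite by (7). For $z\ge0$, the walk enters $(z,z+1]$ before time $\tau$ with probability at most $p(z)$. From its first entrance onward it makes on average at most $C$ visits to this interval, by the strong Markov property. Hence

$$\mu((z,z+1])\le Cp(z).\tag{11}$$

Let $x\ge A$ and $B=A-1$. By the strong Markov property at $T_x$, case (a) has probability $\psi(A)p(x)$, where $\psi(A)=\mathbf P(\sup_nX_n>A)$. In case (b) the walk jumps, before time $\tau$, from some $y\in(A,x]$ to above $x+A$. We have $\bar F(x+A-y)\le\int_{y-1}^y\bar F(x+B-z)\,dz$. So, by Fubini's theorem and (11), case (b) has probability at most

$$\begin{aligned}\int_{(A,x]}\bar F(x+A-y)\,\mu(dy)&\le\int_B^x\mu((z,z+1])\,\bar F(x+B-z)\,dz\\&\le CR(x)\int_B^x\bar F(z)\bar F(x+B-z)\,dz.\end{aligned}$$

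The last integral is the integral in (2), taken at $x+B$, with its two end pieces of length $B$ removed. Each of these pieces is at least $\bar F(x+B)\int_0^B\bar F(z)\,dz$. By (2), and since $\bar F(x+B)\le\bar F(x)$, what remains is at most $\bigl(2\int_B^\infty\bar F(z)\,dz+o(1)\bigr)\bar F(x)$. Consequently, for each $A$ and all sufficiently large $x$,

$$d_A(x)\le\varepsilon_AR(x)\bar F(x),\qquad\text{where }\ \varepsilon_A=\psi(A)+3C\int_{A-1}^\infty\bar F(z)\,dz.\tag{12}$$

Note that $\varepsilon_A\to0$ as $A\to\infty$.

Now fix one value of $A$ with $\varepsilon_A\mathbf E\tau\le1/4$. Choose $x_0$ such that both (12) and $\bar F(x)\le2\bar F(x+2A)$ hold for $x\ge x_0$. Lemma 2, with $\sigma=\tau$ and $b_n\equiv x$, gives

$$\frac{p(x+2A)}{\bar F(x+2A)}\le2\,\mathbf E\tau\,\bigl(1+\varepsilon_AR(x)\bigr)\le2\,\mathbf E\tau+\tfrac12R(x),\qquad x\ge x_0.$$

Hence $R(t)\le R(x_0+2A)+2\,\mathbf E\tau+\frac12R(t)$ for every $t\ge0$. As $R(t)$ is finite, it follows that $R$ is bounded. Since $R$ does not depend on $A$, the lemma now follows from (12). □

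PROOF OF THEOREM 1(ii). By Lemma 3, there exist $A$ and $x_1\ge0$ such that $d_A(y)\le\bar F(y)/k$ for all $y\ge x_1$. For $x\ge x_1$, the sequence $b_n=x+g(n)-an$ is nondecreasing and bounded below by $x_1$. Lemmas 2 and 1 give

$$\mathbf P(M_\sigma^g>x+2A)\le(1+1/k)H_-(x)\le(1+1/k)^2H(x-c).$$

Neither $A$ nor $x_1$ depends on $\sigma$ or $g$, and $k$ is arbitrary. By (5), therefore, $\mathbf P(M_\sigma^g>x)\le(1+o(1))H(x)$ uniformly. Together with part (i), this proves (4). □

REMARK 1. The relative error in (4) is also uniformly bounded on the whole of $\mathbb R_+$, as the definition of uniformity in [8] formally requires. To see this, choose $x_2\ge0$ such that $\mathbf P(M_\sigma^g>x)\le2H_\sigma^g(x)$ for all $x\ge x_2$ and all $\sigma$ and $g$. If $x\ge0$ and $x+g(1)\ge x_2+c$, the same bound follows on moving the constant $g(1)-c$ from $g(n)$, $n\ge1$, to $x$. For the remaining $x\ge0$, we have $\mathbf P(M_\sigma^g>x)\le w_1\le H_\sigma^g(x)/\bar F(x_2+c)$.

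## 3. Comments and examples

The results on which the original proof was built are now consequences of Theorem 1.

EXAMPLE 1. Let $F\in\mathcal S^*$, $g\in\mathcal G_c$ and $\mathbf E\sigma<\infty$. By (1) and dominated convergence, $H_\sigma^g(x)/\bar F(x)\to\mathbf E\sigma$, and so

$$\mathbf P(M_\sigma^g>x)/\bar F(x)\to\mathbf E\sigma\qquad\text{as }x\to\infty.$$

This recovers Asmussen's theorem [1] and its extension to integrable stopping times in [9]. Within the proof we needed only the rough bound $p(x)=O(\bar F(x))$, because the sharp constant is already present in the first term of (10).

The proof also identifies the crossing event itself. Let $J$ be the event that $\xi_n>x+g(n)$ for some $1\le n\le\sigma$. By (6), $\mathbf P(J)\le H_\sigma^g(x)$. The disjoint events in the first line of (9) lie in $J\cap\{M_\sigma^g>x\}$. Hence, for $F\in\mathcal S^*$, the symmetric difference of $J$ and $\{M_\sigma^g>x\}$ has probability $o(H_\sigma^g(x))$, uniformly in $\sigma\in\mathcal T$ and $g\in\mathcal G_c$.

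Finally, we comment on the class $\mathcal T$. We never condition on $\{\sigma\ge1\}$ or take the minimum of two stopping times, so the difficulties noted in [6] do not arise. Moreover, (6) does not require $\{\sigma\le n\}$ and $(\xi_1,\ldots,\xi_n)$ to be *jointly* independent of the later increments, as is assumed in [6]. The two conditions are different.

EXAMPLE 2. Let $F$ be continuous, and fix a median of $F$. Put $\sigma=2$ if $\xi_1$ and $\xi_2$ lie on the same side of it, and $\sigma=1$ otherwise. Then $\{\sigma\le1\}$ is independent of $(\xi_2,\xi_3,\ldots)$, so $\sigma\in\mathcal T$ and the proof above applies. Yet $\xi_1$ and the indicator of $\{\sigma\le1\}$ together determine the side on which $\xi_2$ lies.

## Appendix

For completeness we prove the standard facts (7). Let $Z$ be a random walk with $Z_0=0$ and negative mean increments. By the strong law of large numbers, $Z_n\to-\infty$ a.s., so its supremum is finite and attained.

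By reversing the order of the first $n$ increments, we see that the supremum is first attained at time $n\ge0$ with probability

$$\mathbf P(Z_1>0,\ldots,Z_n>0)\,\mathbf P\Bigl(\sup_{j\ge0}Z_j=0\Bigr).$$

These probabilities sum to one. The second factor is therefore positive, and the first series in (7) converges.

Next choose $N\ge1$ such that $\rho=\mathbf P(Z_j<-2\text{ for all }j\ge N)>0$. The events

$$\{|Z_n|\le1,\ Z_{n+j}-Z_n<-2\text{ for all }j\ge N\},\qquad n\ge0,$$

have probabilities $\rho\,\mathbf P(|Z_n|\le1)$. If the $n$th occurs, then none with index at least $n+N$ does, so at most $N$ of them occur together. The second series in (7) is thus at most $N/\rho$.

## References

[1] Asmussen, S. (1998). Subexponential asymptotics for stochastic processes: extremal behavior, stationary distributions and first passage probabilities. *Ann. Appl. Probab.* **8** 354–374.

[2] Asmussen, S., Kalashnikov, V., Konstantinides, D., Klüppelberg, C. and Tsitsiashvili, G. (2002). A local limit theorem for random walk maxima with heavy tails. *Statist. Probab. Lett.* **56** 399–404.

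[3] Denisov, D. (2005). A note on the asymptotics for the maximum on a random time interval of a random walk. *Markov Process. Related Fields* **11** 165–169.

[4] Denisov, D. (2019). Maximum on a random time interval of a random walk with infinite mean. arXiv:1907.08920.

[5] Denisov, D. and Wachtel, V. (2012). Martingale approach to subexponential asymptotics for random walks. *Electron. Commun. Probab.* **17**, no. 6, 1–9.

[6] Foss, S., Korshunov, D. and Palmowski, Z. (2024). Maxima over random time intervals for heavy-tailed compound renewal and Lévy processes. *Stochastic Process. Appl.* **176** 104422.

[7] Foss, S., Korshunov, D. and Zachary, S. (2013). *An Introduction to Heavy-Tailed and Subexponential Distributions*, 2nd ed. Springer, New York.

[8] Foss, S., Palmowski, Z. and Zachary, S. (2005). The probability of exceeding a high boundary on a random time interval for a heavy-tailed random walk. *Ann. Appl. Probab.* **15** 1936–1957.

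[9] Foss, S. and Zachary, S. (2003). The maximum on a random time interval of a random walk with long-tailed increments and negative drift. *Ann. Appl. Probab.* **13** 37–53.

[10] Klüppelberg, C. (1988). Subexponential distributions and integrated tails. *J. Appl. Probab.* **25** 132–141.

[11] Kolmogorov, A. N. and Prokhorov, Yu. V. (1949). On sums of a random number of random terms (in Russian). *Uspekhi Mat. Nauk* **4**, no. 4, 168–172.

[12] Zachary, S. (2004). A note on Veraverbeke's theorem. *Queueing Syst.* **46** 9–14.
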